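\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\bk}{\mathsf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\Erm}{\mathrm{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vel}{\overline{\mathrm{v}}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Analyticity of the speed in one-dimensional percolation]{Analyticity of the speed of biased random walk in one-dimensional percolation, and its failure at zero bias}
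\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study biased random walk on bond percolation on a strip $\Z\times H$, conditioned to contain a bi-infinite path. On the ladder, the speed $\vel$ is positive exactly for biases $\lambda\in(0,\lc)$. Gantert, Meiners and M\"uller proved that it is differentiable on $(0,\lc/2)$, where a central limit theorem holds, and that its derivative is a covariance.

For every finite connected graph $H$, we prove that $\vel$ is analytic on $(0,\lc]$, has a simple zero at $\lc$ and is infinitely differentiable on $[0,\lc]$. The covariance formula holds on all of $(0,\lc)$. On the ladder, the speed is never analytic at $0$. Its odd Taylor coefficients grow like $(k-2)!/(2\pi\lc)^k$, and the divergent Taylor series is Borel summable to the speed.
\end{abstract}
\maketitle

\section{Introduction}

A particle driven through a porous material by a constant field is commonly modelled by biased random walk on a percolation cluster. A stronger field pushes the particle forward, but it also holds the particle longer in dead ends. Barma and Dhar \cite{BD} predicted that the second effect makes the speed vanish beyond a critical bias $\lc$. On $\Z^d$, both regimes were found by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}, and Fribergh and Hammond \cite{FH} proved that the transition is sharp.

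Axelson-Fisk and H\"aggstr\"om \cite{AH1,AH2} constructed percolation on one-dimensional lattices conditioned on a bi-infinite path, and proved the phase transition on the ladder. For this model, Gantert, Meiners and M\"uller \cite{GMM} showed that the speed $\vel$ is continuous on $(0,\infty)$ and differentiable on $(0,\lc/2)$, with a covariance as derivative. Their proof goes through a central limit theorem, which they show to be false for $\lambda\ge\lc/2$. They later proved differentiability at $0$ and the Einstein relation \cite{GMM2}. L\"ubbers and Meiners \cite{LM} showed that the displacement at $\lambda=\lc$ has order $n/\log n$.

On Galton--Watson trees, Bowditch and Tokushige \cite{BT} obtained a covariance formula, again in the range of the central limit theorem, and their preprint \cite{BT2} addresses analyticity in the ballistic regime. Analyticity is also known in some models where the speed has an explicit expression. See Faggionato and Salvi \cite{FS} for nearest-neighbor walks on $\Z$, and Gantert and Klenke \cite{GK} for random spanning trees of the ladder.

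In this paper we determine the regularity of the speed in the model of \cite{GMM} at every bias. Most of our results hold on strips of any width. The speed is analytic on the whole ballistic interval and up to the critical point, where it vanishes linearly (Theorem \ref{Thm:analytic}). The covariance formula of \cite{GMM} survives the breakdown of the central limit theorem and has analogues for all higher derivatives (Theorem \ref{Thm:cov}).

This leaves the question whether $\vel$ is analytic on the closed interval $[0,\lc]$. On the ladder the answer is negative for every value of the percolation parameter (Theorem \ref{Thm:zero}). Long cycles in the cluster create complex poles close to the origin, much as rare regions create the singularities found by Griffiths \cite{Gr} in diluted ferromagnets. We compute the resulting growth of the Taylor coefficients. It turns out that the critical bias can be read off from the derivatives of the speed at zero bias.

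\section{Preliminaries and main results}

\subsection{Percolation on the strip.}
Let $H$ be a finite connected simple graph with at least two vertices and maximal degree $\Delta$, and fix $o\in H$. The strip is the Cartesian product $\Z\times H$. It is the \emph{ladder} if $H$ is a single edge. We write $\0=(0,o)$, $\x(v)$ for the first coordinate of a vertex $v$, and $\x(e)$ for that of the midpoint of an edge $e$. The set $\{i\}\times H$ is \emph{level} $i$. Edges within a level are \emph{vertical}, and the others are \emph{horizontal}.

Fix $p\in(0,1)$ and let $\mu_p$ be Bernoulli bond percolation. Condition $\mu_p$ on the existence of an open path from level $-N_1$ to level $N_2$. As $N_1,N_2\to\infty$, these laws converge to a law $\Prm^*$ under which the configuration $\omega$ has a unique infinite cluster $\Cl$; see \cite{AH1} and Section \ref{sec:back}. Put $\Prm=\Prm^*(\,\cdot\mid\0\in\Cl)$.

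\subsection{Random walk in the infinite percolation cluster.}
Let $Z_\lambda=\Delta+e^\lambda+e^{-\lambda}$. Given $\omega$, the walk $(Y_n)$ starts at $\0$. It jumps along an open edge from $v$ to $w$ with probability
\[
p_{\omega,\lambda}(v,w)=e^{\lambda(\x(w)-\x(v))}/Z_\lambda ,
\]
and stays put with the remaining probability $p_{\omega,\lambda}(v,v)$. Its law is $P_{\omega,\lambda}$, the annealed law is $\Prob_\lambda=\Prm\times P_{\omega,\lambda}$, and $X_n=\x(Y_n)$. On the ladder this is exactly the model of \cite{GMM}.

\begin{proposition}\label{Prop:LLN}
For $\lambda>0$, $X_n/n$ converges $\Prob_\lambda$-a.s.\ to a constant $\vel(\lambda)$. There is $\lc\in(0,\infty)$ such that $\vel(\lambda)>0$ if and only if $\lambda<\lc$.
\end{proposition}

For the ladder this is \cite[Theorem 3.2]{AH2}. The general case is proved along the way. We set $\vel(0)=0$.

\subsection{Regularity of the speed.}
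Derivatives at the endpoints of $[0,\lc]$ are one-sided.

\begin{theorem}\label{Thm:analytic}
Let $H$ and $p$ be arbitrary.
\begin{itemize}
\item[(a)] The restriction of $\vel$ to $(0,\lc]$ extends holomorphically to a complex neighborhood of $(0,\lc]$. The extension has a simple zero at $\lc$.
\item[(b)] The speed is infinitely differentiable on $[0,\lc]$, and $\vel'(0)>0$. There is $C<\infty$ such that $|\vel^{(k)}(\lambda)|\le C^{k+1}(k!)^2$ for all $k\ge0$ and $\lambda\in[0,\lc]$.
\end{itemize}
\end{theorem}

In particular, $\vel$ is Lipschitz on $[0,\infty)$ and has a corner at $\lc$. The next result concerns the martingale $M^\lambda_n=\sum_{k=1}^n\partial_\lambda\log p_{\omega,\lambda}(Y_{k-1},Y_k)$ of \cite{GMM}.

\begin{theorem}\label{Thm:cov}
Let $H$ and $p$ be arbitrary. For every $j\ge0$,
\[
\partial_\lambda^j\,\E_\lambda[X_{n+1}-X_n]\to\vel^{(j)}(\lambda)\qquad\text{as }n\to\infty,
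\]
locally uniformly in $\lambda\in(0,\lc)$. Moreover, for all $\lambda\in(0,\lc)$,
\begin{equation}\label{eq:cov}
\vel'(\lambda)=\lim_{n\to\infty}\tfrac1n\,\E_\lambda\big[(X_n-n\vel(\lambda))M_n^\lambda\big].
\end{equation}
\end{theorem}

On the ladder and for $\lambda<\lc/2$, \eqref{eq:cov} is the formula of \cite[Theorems 2.5 and 2.6]{GMM}. Our last theorem shows that the exponent $2$ in Theorem \ref{Thm:analytic}(b) cannot be lowered.

\begin{theorem}\label{Thm:zero}
Consider the ladder, with any $p\in(0,1)$.
\begin{itemize}
\item[(a)] There is $A=A(p)\in(0,\infty)$ such that, as $k\to\infty$,
\[
\frac{\vel^{(k)}(0)}{k!}=-\Big(A\sin\frac{k\pi}2+o(1)\Big)\frac{(k-2)!}{(2\pi\lc)^k}.
\]
Hence the Taylor series of $\vel$ at $0$ diverges for every $\lambda\neq0$.
\item[(b)] The series $\mathcal B(s)=\sum_{k}\vel^{(k)}(0)s^k/(k!)^2$ has radius of convergence $2\pi\lc$ and continues analytically along $[0,\infty)$. For all sufficiently small $\lambda>0$,
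\[
\vel(\lambda)=\frac1\lambda\int_0^\infty e^{-s/\lambda}\mathcal B(s)\,\mathrm ds .
\]
\end{itemize}
\end{theorem}

On the ladder, therefore, $\vel:[0,\infty)\to[0,1]$ fails to be analytic at exactly two points, $0$ and $\lc$. We do not know whether the Taylor series at $0$ diverges on all wider strips.

\subsection{Sketch of the proof.}
The argument has four steps.
\begin{enumerate}
\item We express $1/\vel$ as the mean of an electrical potential (Section \ref{sec:reg}).
\item We show that potentials remain well defined for complex biases, in a region that does not depend on the configuration. The contribution of the traps is then the resolvent of a finite matrix, which has a pole at $\lc$ (Section \ref{sec:analytic}).
\item We prove that the law of a regeneration time depends smoothly on $\lambda$, in a norm strong enough for the renewal theorem. This needs only a moment of order larger than one (Section \ref{sec:cov}).
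\item On the ladder, we locate the poles created by one long cycle and add up their residues (Section \ref{sec:zero}).
\end{enumerate}
In steps (2) and (3), a good bound for real biases is combined with a crude bound for complex ones by the two-constants theorem, Lemma \ref{Lem:two}.

Constants $c,C\in(0,\infty)$ may change from line to line. They depend on $H$, $p$ and a compact interval $I\subset(0,\infty)$ of biases, but never on $\omega$. We use standard facts on electrical networks from \cite[Chapter 2]{LP}.

\section{Background on the percolation model}\label{sec:back}

\subsection{The percolation law.}
The Markov description below follows \cite{AH1}, except that we read the strip from right to left. \emph{Layer} $i$ consists of the vertical edges in level $i$ and the edges between levels $i$ and $i+1$. Its configuration is $\eta_i$, and $\F_i=\sigma(\eta_j:j\ge i)$. A layer is \emph{full} if all its edges are open.

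A \emph{state} is a pair $\sigma=(\mathcal P,A)$, where $\mathcal P$ is a partition of $H$ and $A$ is one of its classes. Given a state at level $i+1$ and a configuration $\eta$ on layer $i$, identify the vertices in each class and add the open edges of $\eta$. This induces a partition of level $i$. If one of its classes is joined to $A$, we call $\eta$ \emph{admissible} and write $\sigma\eta$ for the new partition with this class marked. Let $\bullet$ be the state with a single class, and keep only the states that can be reached from $\bullet$. Put
\[
T_1(\sigma,\sigma')=\sum_{\eta:\,\sigma\eta=\sigma'}\mu_p(\eta).
\]
A full layer sends every state to $\bullet$, so $T_1$ is primitive. Let $\Lambda_1$ be its Perron eigenvalue and $\varphi>0$ a right eigenvector.

Levels $-N_1$ and $N_2$ are connected if and only if the layers $N_2-1,\dots,-N_1$ are successively admissible, starting from $\bullet$. By the Perron--Frobenius theorem, the conditioned laws converge to the law $\Prm^*$ of the stationary chain with $\sigma_{i-1}=\sigma_i\eta_{i-1}$ and
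\begin{equation}\label{eq:chain}
\Prm^*(\eta_{i-1}=\eta\mid\F_i)=\frac{\mu_p(\eta)\,\varphi(\sigma_i\eta)}{\Lambda_1\varphi(\sigma_i)}\qquad\text{for admissible }\eta .
\end{equation}
Full layers occur infinitely often in both directions. Therefore the infinite cluster is unique, and $\sigma_i=(\mathcal P_i,A_i)$ is indeed $\F_i$-measurable. The partition $\mathcal P_i$ records the connections within $[i,\infty)\times H$, and $A_i$ is the class connected to $+\infty$ there.

\subsection{Cyclic decomposition.}
Call $y\in\Z$ a \emph{cut} if $\langle(y-1,o),(y,o)\rangle$ is the only open edge between levels $y-1$ and $y$. We then call this edge a cut edge and $(y,o)$ a cut vertex. By \eqref{eq:chain}, given $\F_y$, the conditional probability that layer $y-1$ is full and $y-1$ is a cut is at least $c$. Hence, if $-\ell_0$ is the largest cut in $(-\infty,0]$,
\begin{equation}\label{eq:cuts}
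\Prm^*(\ell_0\ge m\mid\F_0)\le Ce^{-cm},\qquad \Prm^*(\text{fewer than $cm$ cuts in }[1,m])\le Ce^{-cm}.
\end{equation}
If $y$ is a cut, then $\sigma_{y-1}$ depends only on $\eta_{y-1}$. So \eqref{eq:chain} shows that, given that $y$ is a cut, the layers $<y$ are independent of $\F_y$.

The layers between two successive cuts form a \emph{block}. Under $\Prm^\circ=\Prm^*(\,\cdot\mid 0\text{ is a cut})$ the blocks are i.i.d. The first positive cut $L$ then has an exponential tail. Note that $\Prm^\circ\le C\,\Prm$ and $\Prm\le C\,\Prm^*$.

\subsection{The traps.}
For $v\in\Cl$, let $\bk(v)$ be the largest $y\le\x(v)$ such that $v$ is connected to $+\infty$ within $[y,\infty)\times H$. The walk has to backtrack by $D(v)=\x(v)-\bk(v)$ in order to escape from $v$. For $v\notin\Cl$, put $\bk(v)=-\infty$.

A \emph{double state} $\xi=(\sigma,B)$ is a state $\sigma=(\mathcal P,A)$ together with a second class $B\ne A$. A layer is admissible for $\xi$ if it joins $A$ and $B$ to two distinct classes of the next level. These are then the new marked classes. Define $T_2$ on double states in the same way as $T_1$, and let $\Lambda_2$ be its spectral radius. With $\varphi(\xi)=\varphi(\sigma)$, set
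\[
T(\xi,\xi')=\frac{T_2(\xi,\xi')\varphi(\xi')}{\Lambda_1\varphi(\xi)},\qquad \nu(\xi)=|B|\,\Prm^*(\sigma_0=\sigma)>0 .
\]
We say that $v$ has \emph{type} $(\sigma_k,B)$ at level $k\le\x(v)$ if its cluster within $[k,\infty)\times H$ is finite and meets level $k$ in $B\neq\varnothing$. Every $v\in\Cl$ has a type at all levels $k\in(\bk(v),\x(v)]$. By \eqref{eq:chain}, the expected number of vertices in level $k+n$ that have type $\xi$ at level $k$ is $(\nu T^n)(\xi)$.

\begin{lemma}\label{Lem:trap}
The number $\lc=\frac12\log(\Lambda_1/\Lambda_2)$ lies in $(0,\infty)$, and for all $n\ge0$,
\[
ce^{-2\lc n}\le\nu T^n\1\le Ce^{-2\lc n}.
\]
In particular, $\Prm^*(v\in\Cl,\,D(v)\ge n)\le Ce^{-2\lc n}$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the sum of all entries. Then $\nu T^n\1$ is comparable to $\Lambda_1^{-n}\|T_2^n\|$, and $\|T_2^n\|\ge\Lambda_2^n$. A full layer is never admissible for a double state. So $\nu T^n\1$ decays exponentially, and $\Lambda_2<\Lambda_1$.

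Consider the event that the box $\{1,\dots,n\}\times H$ contains two distinct open clusters, one joining $(n,h)$ to $(1,g)$ and the other joining $(n,h')$ to $(1,g')$. Choose $h,h',g,g'$ to maximize its $\mu_p$-probability $Q_n>0$. Any $n$ successively admissible layers contain two distinct crossing clusters, so $\|T_2^n\|\le CQ_n$.

Now place $2k$ boxes side by side, and require the event in each of them, reflected in every second box. To the right of each box, require that exactly the two horizontal edges at the prescribed endpoints are open. All $2kn$ layers are then admissible, starting from the partition into singletons with marked classes $\{h\}$ and $\{h'\}$. Thus $\|T_2^{2kn}\|\ge(cQ_n)^{2k}$. Letting $k\to\infty$ gives $\Lambda_2^n\ge cQ_n$. Hence $\Lambda_2>0$ and $\|T_2^n\|\le C\Lambda_2^n$.
\end{proof}

\section{Regeneration arguments}\label{sec:reg}

\subsection{Return probabilities.}
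The walk is reversible with conductances $\mathsf c(e)=e^{2\lambda\x(e)}$ on open edges and vertex weights $\pi_\lambda(v)=Z_\lambda e^{2\lambda\x(v)}$. Each value of $\x$ is taken by boundedly many edges. Therefore
\begin{equation}\label{eq:path}
\sum_{e\in\gamma}\mathsf c(e)^{-1}\le Ce^{-2\lambda y}\quad\text{for every self-avoiding path $\gamma$ in }[y,\infty)\times H.
\end{equation}
The effective resistance $R(v)$ from $v\in\Cl$ to infinity is thus at most $Ce^{-2\lambda\bk(v)}$. So the walk is transient, and its Green function satisfies
\begin{equation}\label{eq:green}
G(w,v)\le\pi_\lambda(v)\min\{R(v),R(w)\},\qquad G(v,v)\le Ce^{2\lambda D(v)}.
\end{equation}
Let $w=(y,o)$ be a cut vertex, with cut edge $e$. Then $\bk(w)=y$, and the walk started at $w$ never crosses $e$ with probability $(1+\mathsf c(e)R(w))^{-1}$. Together with \eqref{eq:green}, this gives
\begin{equation}\label{eq:escape}
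P^w_{\omega,\lambda}(\inf_nX_n\ge y)\ge c,\qquad P^w_{\omega,\lambda}(\inf_n X_n\le y-k)\le Ce^{-2\lambda k}.
\end{equation}
In particular, $X_n\to+\infty$ a.s.

\subsection{Regeneration times.}
We use the construction of \cite{SZ}, adapted to cuts as in \cite{GMM}. Consider the cuts $y\ge1$ whose cut edge is never crossed from right to left, and let $\tau_1<\tau_2<\dots$ be their hitting times. Put $W=\max_{k\le\tau_1}|X_k|$ and
\[
\Prob_\lambda^\circ=\Prm^\circ\times P_{\omega,\lambda},\qquad\beta(\lambda)=\Prob^\circ_\lambda(\inf_n X_n\ge0),\qquad \Prob^+_\lambda=\Prob^\circ_\lambda(\,\cdot\mid\inf_n X_n\ge0).
\]
By \eqref{eq:escape}, $\beta(\lambda)\geq c$, so $\Prob_\lambda^+\le C\,\Prob_\lambda$.

\begin{lemma}\label{Lem:reg}
The following hold under $\Prob_\lambda$, $\Prob_\lambda^\circ$ and $\Prob_\lambda^+$, uniformly in $\lambda\in I$.
\begin{itemize}
\item[(a)] All $\tau_j$ are finite, and $W\ge m$ has probability at most $Ce^{-cm}$.
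\item[(b)] The $\tau_j$ split the path into independent pieces. Up to translation, every piece but the first has the law of the first piece under $\Prob_\lambda^+$.
\item[(c)] If $I\subset(0,\lc)$, then $\tau_1$ has a bounded moment of some order $r>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\omega$. A first trial begins when the walk hits the smallest positive cut, and it succeeds if the walk never returns to the left of that cut. After a failure, the next trial begins at the first cut beyond the maximum reached so far. By \eqref{eq:escape}, each trial succeeds with conditional probability at least $c$. It fails after reaching $k$ further cuts with probability at most $Ce^{-2\lambda k}$.

Hence, if a failed trial moves the starting point by $K$ cuts, then $E_{\omega,\lambda}[e^{\delta K};\text{failure}]\le1-c/2$ for a small $\delta>0$, conditionally on the past. The rank of the first successful cut therefore has an exponential tail, uniformly in $\omega$. By \eqref{eq:cuts}, $X_{\tau_1}$ has an exponential tail. Starting the trials further to the right shows that all $\tau_j$ are finite. Finally, \eqref{eq:escape} gives $P_{\omega,\lambda}(\inf_n X_n\le-m)\le Ce^{-2\lambda(m-\ell_0)}$, and \eqref{eq:cuts} applies again.

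(b) Let $y\ge1$ be a cut. The event $\{X_{\tau_j}=y\}$ is the intersection of two events. The first is determined by the layers $<y$ and the path up to the hitting time of level $y$. The second says that the walk stays in $[y,\infty)\times H$ afterwards. Given that $y$ is a cut, the event $\{\0\in\Cl\}$ depends only on the layers $<y$, and the layers $\ge y$ are independent of these and distributed as under $\Prm^\circ$. The claim follows from the strong Markov property.

(c) Choose $1<r<r'<\lc/\max I$. The number $N(v)$ of visits to $v$ is dominated by a geometric variable with mean $G(v,v)$. By \eqref{eq:green} and Lemma \ref{Lem:trap}, $\E_\lambda[N(v)^{r'}]\le C$. Since $\tau_1\le\sum_vN(v)\1_{\{W\ge|\x(v)|\}}$, the inequalities of Minkowski and H\"older give
\[
\|\tau_1\|_r\le C\sum_v\Prob_\lambda(W\ge|\x(v)|)^{1/r-1/r'}\le C.\qedhere
\]
\end{proof}

We record a consequence of the proof of (b). Let $\mathcal I_{n,y}$ be the event that the walk first hits level $y$ at time $n$, and has by then crossed backwards the cut edges of all cuts in $[1,y-1]$. For every function $\phi$ of $Y_0,\dots,Y_n$,
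\begin{equation}\label{eq:piece}
\E_\lambda[\phi;\tau_1=n,X_n=y]=\beta(\lambda)\,\Erm\big[\1_{\{y\text{ is a cut}\}}E_{\omega,\lambda}[\phi;\mathcal I_{n,y}]\big].
\end{equation}
For $\E^+_\lambda$, omit the factor $\beta(\lambda)$, replace $\Erm$ by $\Erm^\circ$, and add the condition $\min_{k\le n}X_k\ge0$.

\subsection{A formula for the speed.}
For $v\in\Cl$, let $U_\lambda(v)=G(w,v)/\pi_\lambda(v)$, where $w$ is any cut vertex with $\x(w)\le\x(v)$. The choice of $w$ is immaterial. The function $U_\lambda$ is harmonic on $\Cl$, and it is the potential of the unit current from $-\infty$ to $+\infty$. Put $U_\lambda=0$ off $\Cl$, and
\[
F(\lambda)=\Erm^*\Big[\sum_{h\in H}U_\lambda(0,h)\Big].
\]
The next statement contains Proposition \ref{Prop:LLN}.

\begin{proposition}\label{Prop:speed}
For $\lambda>0$, $X_n/n$ converges $\Prob_\lambda$-a.s.\ to
\begin{equation}\label{eq:speed}
\vel(\lambda)=\frac{\E_\lambda^+[X_{\tau_1}]}{\E^+_\lambda[\tau_1]}=\frac1{Z_\lambda F(\lambda)} .
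\end{equation}
Moreover, for $\lambda\in I$,
\begin{equation}\label{eq:order}
c\sum_{n\ge0}e^{2(\lambda-\lc)n}\le F(\lambda)\le C\sum_{n\ge0}e^{2(\lambda-\lc)n}.
\end{equation}
\end{proposition}

\begin{proof}
Convergence to the first ratio follows from Lemma \ref{Lem:reg} and the strong law of large numbers. Under $\Prob^\circ_\lambda$, let $N_j$ be the total time spent in the $j$th block, $j\ge0$. The shift to the first visit of $(L,o)$ preserves $\Prob_\lambda^\circ$, so $(N_j)$ is stationary. By Kac's formula,
\[
\E_\lambda^\circ[N_0]=\Erm^\circ\Big[\sum_{0\le\x(v)<L}\pi_\lambda(v)U_\lambda(v)\Big]=\Erm^\circ[L]\,Z_\lambda F(\lambda).
\]
Apart from the finite time spent to the left of $0$, $\tau_i$ is the sum of the $N_j$ over the blocks in $[0,X_{\tau_i})$. So $k^{-1}\sum_{j<k}N_j$ tends to the constant $\Erm^\circ[L]/\vel(\lambda)\in(0,\infty]$ along a subsequence. By Birkhoff's theorem, this constant is $\E_\lambda^\circ[N_0]$. This proves \eqref{eq:speed}.

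The upper bound in \eqref{eq:order} follows from $U_\lambda(v)\le R(v)$ and Lemma \ref{Lem:trap}. For the lower bound, suppose that $v=(0,h)$ has a type at level $-n$ and that layer $y=-n-1$ is full. Then $\bk(v)=y$, so these events are disjoint for different $n$. Their probabilities, summed over $h$, are at least $c\,\nu T^n\1$.

A unit current passes from level $y$ to level $y+1$, so $U_\lambda\ge ce^{2\lambda n}$ at some vertex of level $y$. Since $U_\lambda$ is nonnegative and harmonic, and level $y$ is connected, the same bound holds on the whole level, with a smaller $c$. The cluster of $v$ in $[-n,\infty)\times H$ is finite and has its outer boundary in level $y$. The minimum principle gives $U_\lambda(v)\ge ce^{2\lambda n}$, and Lemma \ref{Lem:trap} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm:analytic}}\label{sec:analytic}

\subsection{Complex conductances.}
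Consider a finite connected network obtained from a subgraph of the strip by identifying some vertices. It has a source $\mathfrak s$ and a ground $\mathfrak g$. Let $\mathcal L_z$ be its Laplacian for the conductances $e^{2z\x(e)}$, acting on functions that vanish at $\mathfrak g$. If $\mathcal L_z$ is invertible, we call $u_z=\mathcal L_z^{-1}\delta_{\mathfrak s}$ the potential of the network. By Cramer's rule it is holomorphic in $z$. For real $\lambda$, let $R_\lambda(v)$ be the effective resistance from $v$ to $\mathfrak g$.

\begin{lemma}\label{Lem:complex}
There is $\varepsilon=\varepsilon(I,H)>0$ with the following property. Suppose that either
\begin{itemize}
\item[(i)] $\lambda=\Re z\in I$ and $|\Im z|\le\varepsilon$, or
\item[(ii)] $\lambda$ is real, all edges have $\x(e)\in[0,L]$, and $|z-\lambda|\le1/(8L)$.
\end{itemize}
Then $\mathcal L_z$ is invertible and $|u_z(v)|\le2\sqrt{R_\lambda(v)R_\lambda(\mathfrak s)}$ for all $v$.
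\end{lemma}

The proof uses the transfer current matrix of \cite{BP}. It also uses the fact that a unitary matrix stays invertible when compressed by a projection with which it almost commutes. This fact is familiar from the theory of almost commuting matrices; see \cite{HL}.

\begin{proof}
Orient the edges, and let $(\mathsf Du)(e)=\mathsf c(e)^{1/2}\nabla u(e)$, with the conductances at the real bias $\lambda$. Let $\Pi$ be the orthogonal projection onto the range of $\mathsf D$, and let $\Theta$ be the diagonal matrix with entries $e^{2(z-\lambda)\x(e)}$. Then $\mathcal L_z=\mathsf D^*\Theta\mathsf D$. We claim that
\begin{equation}\label{eq:lower}
\|\Pi\Theta f\|\ge\tfrac12\|f\|\qquad\text{whenever }f=\Pi f.
\end{equation}
In case (ii) this holds because $\|\Theta-\Id\|\le\frac12$.

In case (i), the formula $\Pi=\mathsf D\mathcal L_\lambda^{-1}\mathsf D^*$ gives $\Pi(e',e)=\sqrt{\mathsf c(e)/\mathsf c(e')}\,\iota^e(e')$, where $\iota^e$ is the unit current between the endpoints of $e$. A unit current is bounded by $1$ on every edge, and $\Pi$ is symmetric. Hence
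\[
|\Pi(e,e')|\le e^{-\lambda|\x(e)-\x(e')|}.
\]
The entries of $\Pi\Theta-\Theta\Pi$ are thus at most $2|\Im z|\,|\x(e)-\x(e')|e^{-\lambda|\x(e)-\x(e')|}$ in modulus. By Schur's test, this matrix has norm at most $C|\Im z|$. Since $\Theta$ is unitary, \eqref{eq:lower} follows if $\varepsilon$ is small.

By \eqref{eq:lower}, $\mathcal L_z$ is injective. The equation $\mathcal L_zu_z=\mathcal L_\lambda u_\lambda$ is equivalent to $\Pi\Theta\mathsf Du_z=\mathsf Du_\lambda$. So $\|\mathsf Du_z\|\le2\|\mathsf Du_\lambda\|=2R_\lambda(\mathfrak s)^{1/2}$. Finally, $|u_z(v)|\le R_\lambda(v)^{1/2}\|\mathsf Du_z\|$ by Dirichlet's principle.
\end{proof}

\subsection{Finite approximations.}
For $k\ge1$, take the open edges of the layers $-\ell_0,\dots,k-1$, and identify the vertices of level $k$ according to $\mathcal P_k$. Let $\mathcal N_k$ be the component of the ground $A_k$, with source $(-\ell_0,o)$. Let $U^k_z$ be its potential. If $v\in\Cl$ and $\x(v)>k$, let $U_z^k(v)$ be the potential of the class of level $k$ that is joined to $v$ within $[k,\infty)\times H$. Put $U^0_z=0$.

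\begin{lemma}\label{Lem:approx}
Every $\lambda_0>0$ is the center of a disc on which the following holds. For each $v$ with $\bk(v)=0$, the function $\lambda\mapsto U_\lambda(v)$ extends holomorphically to the disc, and
\[
\Erm^*\Big[\sup_z|U_z(v)-U^k_z(v)|\;\Big|\;\F_0\Big]\le Ce^{-\lambda_0k/4}\qquad\text{on }\{\bk(v)=0\},\quad k\ge0 .
\]
\end{lemma}

\begin{proof}
We first show that, for real $\lambda\in I$,
\begin{equation}\label{eq:real}
|U_\lambda(v)-U^k_\lambda(v)|\le Ce^{-\lambda k}.
\end{equation}
For $k=0$ this follows from $U_\lambda(v)\le R(v)$. Let $k\ge1$. Write $\iota$ for the unit current from $(-\ell_0,o)$ to infinity, $\iota^k$ for the unit current in $\mathcal N_k$, and $\mathcal E$ for energy. The restriction $\iota'$ of $\iota$ to $\mathcal N_k$ is a unit flow from the source to the ground.

Conversely, $\iota^k$ extends to a unit flow to infinity. Indeed, at most $|H|$ currents enter level $k$, each of size at most one, and they can be routed along self-avoiding paths in $[k,\infty)\times H$. By \eqref{eq:path}, this costs energy at most $Ce^{-2\lambda k}$. Thomson's principle in the two networks gives
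\[
\mathcal E(\iota'-\iota^k)=\mathcal E(\iota')-\mathcal E(\iota^k)\le\mathcal E(\iota)-\mathcal E(\iota^k)\le Ce^{-2\lambda k}.
\]
Now sum Ohm's law along a self-avoiding path from $v$ to $+\infty$ in $[0,\infty)\times H$. By \eqref{eq:path} and the Cauchy--Schwarz inequality, the edges in layers $<k$ contribute at most $Ce^{-\lambda k}$ to the difference in \eqref{eq:real}. The other edges contribute at most $Ce^{-2\lambda k}$. This proves \eqref{eq:real}.

Take $I=[\lambda_0/2,2\lambda_0]$ and $\varepsilon\le\lambda_0/2$ as in Lemma \ref{Lem:complex}. That lemma and \eqref{eq:path} give $|U_z^k(v)|\le Ce^{2\lambda_0\ell_0}$ for $|z-\lambda_0|<\varepsilon$. By Vitali's theorem and \eqref{eq:real}, $U^k_z(v)$ converges as $k\to\infty$ to a holomorphic extension of $U_\lambda(v)$, with the same bound. Lemma \ref{Lem:two} now gives, for $\delta\le1/4$,
\[
|U_z(v)-U_z^k(v)|\le Ce^{-\lambda_0k/4}e^{4\delta\lambda_0\ell_0}\qquad\text{if }|z-\lambda_0|\le\delta\varepsilon .
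\]
Choose $\delta$ small and use \eqref{eq:cuts}.
\end{proof}

\subsection{Positive bias.}

\begin{proof}[Proof of Theorem \ref{Thm:analytic}(a)]
Fix $\lambda_0\in(0,\lc]$. Sorting the vertices by their value of $D$ and using translation invariance, we get
\[
F(\lambda)=\sum_{n\ge0}e^{2\lambda n}\,\Erm^*\Big[\sum_{\x(v)=n,\ \bk(v)=0}U_\lambda(v)\Big].
\]
Insert $U=(U-U^n)+\sum_{k=1}^n(U^k-U^{k-1})$, and put
\[
f_n(z)=\Erm^*\Big[\sum_{\x(v)=n,\ \bk(v)=0}(U_z-U_z^n)(v)\Big].
\]
Let $1\le k\le\x(v)$. If $\bk(v)=0$, then $v$ has a type $\xi$ at level $k$. Moreover, $\1_{\{\bk(v)=0\}}(U^k_z-U^{k-1}_z)(v)$ is a function of $\xi$ and of the layers $<k$. By \eqref{eq:chain}, its conditional expectation given $\F_k$ is a function $g_k(\xi,z)$ of the type alone. The conditional probability that $\bk(v)=0$ is at most $(T^{k-1}\1)(\xi)$. Lemmas \ref{Lem:trap} and \ref{Lem:approx} show that $f_k$ and $g_k$ are holomorphic in a fixed disc around $\lambda_0$, with
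\[
|f_k(z)|+|g_k(\xi,z)|\le Ce^{-(2\lc+\lambda_0/4)k}.
\]
On average, $(\nu T^{n-k})(\xi)$ vertices of level $n$ have type $\xi$ at level $k$. For real $\lambda<\lc$ close to $\lambda_0$, all sums converge absolutely, and summing over $n\ge k$ gives
\begin{equation}\label{eq:resolvent}
F(\lambda)=\sum_{n\ge0}e^{2\lambda n}f_n(\lambda)+\nu\,(\Id-e^{2\lambda}T)^{-1}\sum_{k\ge1}e^{2\lambda k}g_k(\cdot,\lambda).
\end{equation}
Both series converge uniformly in a complex neighborhood of $\lambda_0$, even if $\lambda_0=\lc$. The matrix $T$ is finite and has spectral radius $e^{-2\lc}$. So \eqref{eq:resolvent} is holomorphic near $\lambda_0$ if $\lambda_0<\lc$, and meromorphic near $\lc$. By \eqref{eq:order}, $F$ is positive on $(0,\lc)$ and is of order $(\lc-\lambda)^{-1}$ as $\lambda\uparrow\lc$. Hence it has a simple pole at $\lc$, and \eqref{eq:speed} gives the claim.
\end{proof}

\subsection{Small bias.}

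\begin{proof}[Proof of Theorem \ref{Thm:analytic}(b)]
Under $\Prm^\circ$, the function $u_\lambda=U_\lambda-U_\lambda(L,o)$ is the potential of the block between $0$ and $L$, with source $\0$ and ground $(L,o)$. Moreover, $e^{2\lambda L}U_\lambda(L,o)$ is a copy of $U_\lambda(\0)$ that is independent of this block. Hence $\Erm^\circ[U_\lambda(\0)]=\Erm^\circ[u_\lambda(\0)]/(1-\Erm^\circ[e^{-2\lambda L}])$, and
\begin{equation}\label{eq:block}
\Erm^\circ[L]\,F(\lambda)=\Erm^\circ\Big[\sum_ve^{2\lambda\x(v)}u_\lambda(v)\Big]+\frac{\Erm^\circ\big[\sum_ve^{2\lambda(\x(v)-L)}\big]\,\Erm^\circ[u_\lambda(\0)]}{1-\Erm^\circ[e^{-2\lambda L}]}.
\end{equation}
The sums run over $v\in\Cl$ with $0\le\x(v)<L$.

Let $\delta>0$ be small and $\lambda\in[0,\delta]$. Effective resistances in the block are at most $CL$. By Lemma \ref{Lem:complex}(ii), each random function in \eqref{eq:block} is holomorphic and bounded by $CL^2e^{2\delta L}$ on the disc $|z-\lambda|\le1/(8L)$. By Cauchy's estimate, its expectation is smooth on $[0,\delta]$, with $k$th derivative at most
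\[
Ck!\,\Erm^\circ[(8L)^kL^2e^{2\delta L}]\le C^{k+1}(k!)^2 .
\]
Bounds of this form define the Gevrey class of order $2$, which is closed under products and under reciprocals of nonvanishing functions. The function $(1-\Erm^\circ[e^{-2\lambda L}])/\lambda$ is analytic and positive near $0$. So $\lambda F(\lambda)$ belongs to the class and has a positive value at $0$. The claim follows from \eqref{eq:speed} on $[0,\delta]$, and from part (a) on $[\delta,\lc]$.
\end{proof}

\section{Proof of Theorem \ref{Thm:cov}}\label{sec:cov}

\subsection{Complex transition matrices.}
The complex weights of paths of length $n$ can have a total modulus that is exponential in $n$. The next lemma shows that they largely cancel.

\begin{lemma}\label{Lem:powers}
Let $m\ge1$ and $K\subset[-m,m]\times H$, and let $P_z$ be the matrix $(p_{\omega,z}(v,w))_{v,w\in K}$. If $\lambda\in I$ and $|z-\lambda|\le c/m$, then all entries of $P_z^n$ are at most $C(n+1)e^{Cm}$ in modulus.
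\end{lemma}

\begin{proof}
Work in $\ell^2(K,\pi_\lambda)$, and extend functions by zero outside $K$. Let $\|f\|=1$ and $|\zeta|>1$, and consider
\[
\mathcal Q_z=\sum_v\pi_z(v)\overline{f(v)}\,\big((\zeta-P_z)f\big)(v)=(\zeta-1)\sum_v\pi_z(v)|f(v)|^2+\sum_{e\text{ open}}e^{2z\x(e)}|\nabla f(e)|^2 .
\]
The symmetrization of $P_\lambda$ is $Z_\lambda^{-1}$ times an adjacency matrix, plus a nonnegative diagonal. So its spectrum lies in $[-(\Delta+2)/Z_\lambda,1]$, and $\mathcal Q_\lambda=\zeta-1+b$ with $0\le b\le2-c$. It follows that $|\mathcal Q_\lambda|\ge1-|1-b|\ge cb$, and then $|\mathcal Q_\lambda|\ge c(|\zeta-1|+b)$.

Passing from $\lambda$ to $z$ multiplies each weight by a factor within $Cm|z-\lambda|$ of $1$. Hence $|\mathcal Q_z|\ge c|\zeta-1|$ if $m|z-\lambda|$ is small. This gives $\|(\zeta-P_z)^{-1}\|\le C/(|\zeta|-1)$ for all $|\zeta|>1$. Cauchy's formula on the circle $|\zeta|=1+1/(n+1)$ yields $\|P_z^n\|\le C(n+1)$. Finally, the values of $\pi_\lambda$ on $K$ differ by a factor of at most $e^{Cm}$.
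\end{proof}

\subsection{Smoothness of the regeneration law.}
For $k\ge0$, put
\[
q_k=\Prob^+_\lambda(\tau_1>k),\qquad r_k=\E_\lambda^+[X_{k+1}-X_k;\ \tau_1>k].
\]
Define $\tilde q_k$ and $\tilde r_k$ in the same way under $\Prob_\lambda$.

\begin{proposition}\label{Prop:smooth}
The sequences $q,r,\tilde q,\tilde r$ are infinitely differentiable functions of $\lambda\in(0,\lc)$ with values in $\ell^1(\N_0)$.
\end{proposition}

\begin{proof}
Let $\Psi$ be one of $q$, $r$, $\tilde q/\beta$, $\tilde r/\beta$. Write $\Psi=\sum_{N\ge0,\,m\ge1}\Psi_{N,m}$, where $\Psi_{N,m}$ is the contribution of the event $\{2^N\le\tau_1<2^{N+1},\ W=m\}$. Fix a compact interval $I\subset(0,\lc)$. By Lemma \ref{Lem:reg}(a) and (c), the probability of this event is at most $C2^{-(1+c)N}e^{-cm}$. Hence
\begin{equation}\label{eq:psireal}
\|\Psi_{N,m}(\lambda)\|_1\le Ce^{-c(N+m)},\qquad\lambda\in I.
\end{equation}
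By \eqref{eq:piece}, $\Psi_{N,m}$ has finitely many nonzero coordinates, and each is a finite linear combination of products of transition probabilities. So it is holomorphic near the real axis. We claim that
\begin{equation}\label{eq:psicomplex}
\|\Psi_{N,m}(z)\|_1\le e^{Cm(m+N)}\qquad\text{if }\lambda\in I\text{ and }|z-\lambda|\le c/m .
\end{equation}

Since $\{W=m\}=\{W\le m\}\setminus\{W\le m-1\}$, it suffices to treat $\{W\le m\}$. Fix $\omega$, the cut $y\le m$, the times $k<n<2^{N+1}$, and the step $(Y_k,Y_{k+1})$. Apply inclusion--exclusion to the definition of $\mathcal I_{n,y}$. We obtain a signed sum over the sets $J$ of cuts in $[1,y-1]$. The term of $J$ is the total weight of the paths that never cross a cut edge of $J$ backwards.

Such a path crosses each of these edges once. If we also fix the crossing times, the total weight is a product of at most $m+1$ single transition probabilities and at most $m+1$ entries of powers as in Lemma \ref{Lem:powers}. This product is at most $e^{Cm(m+N)}$ in modulus. There are at most $e^{Cm(N+1)}$ choices for $y$, $k$, $n$, the step, $J$ and the crossing times. This proves \eqref{eq:psicomplex}.

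By Lemma \ref{Lem:two}, \eqref{eq:psireal} and \eqref{eq:psicomplex} imply
\[
\|\Psi_{N,m}^{(j)}(\lambda)\|_1\le C_j\big(m^2(m+N)\big)^je^{-c(N+m)},
\]
locally uniformly in the interior of $I$. These bounds are summable, so $\Psi$ is smooth. Finally, $\tilde q_0=1$, so $1/\beta$ is a coordinate of $\tilde q/\beta$. Hence $\beta$ is smooth as well.
\end{proof}

\subsection{The renewal equation.}
We follow the proof of the renewal theorem by Wiener's lemma \cite{EFP}.

\begin{proof}[Proof of Theorem \ref{Thm:cov}]
Identify sequences with their generating functions. Then $\ell^1(\N_0)$ is a Banach algebra. By Wiener's lemma, an element is invertible if it has no zero in the closed unit disc. We have
\[
(1-s)q(s)=1-\E^+_\lambda[s^{\tau_1}],\qquad q(1)=\E_\lambda^+[\tau_1]>0.
\]
Also $\Prob^+_\lambda(\tau_1=1)>0$, so $\E^+_\lambda[s^{\tau_1}]\ne1$ for $|s|\le1$, $s\ne1$. Thus $q$ is invertible.

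Let $b_n=\E_\lambda[X_{n+1}-X_n]$. Decomposing at the last regeneration time up to $n$ and using Lemma \ref{Lem:reg}(b), we get
\[
(1-s)b(s)=(1-s)\tilde r(s)+\frac{\big(1-(1-s)\tilde q(s)\big)\,r(s)}{q(s)}.
\]
By Proposition \ref{Prop:smooth}, the right-hand side is a smooth $\ell^1$-valued function of $\lambda$. The partial sums of its coefficients are the $b_n$. Their total sum is $r(1)/q(1)$, which equals $\vel(\lambda)$ by \eqref{eq:speed}. Tails are uniformly small on compact subsets of $\ell^1$. Hence $\partial_\lambda^jb_n\to\vel^{(j)}$ locally uniformly.

Differentiating the finite sum over paths gives $\partial_\lambda\E_\lambda[X_n]=\E_\lambda[X_nM_n^\lambda]$ and $\E_\lambda[M_n^\lambda]=0$. So \eqref{eq:cov} follows from the case $j=1$ by taking Ces\`aro means.
\end{proof}

\section{Proof of Theorem \ref{Thm:zero}}\label{sec:zero}

From now on the strip is the ladder. We call its vertical edges rungs and its two horizontal lines rails. A layer is admissible for a double state exactly when both horizontal edges are open and the rung is closed. So $\Lambda_2=p^2(1-p)$. Put
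\[
\alpha=2\lc,\qquad a=p^2(1-p)/\Lambda_1=e^{-\alpha},\qquad b=p^3/\Lambda_1,\qquad t=e^{-2z}.
\]
For real arguments we write $\lambda$ in place of $z$.

\subsection{Reduction to a continued fraction.}
Split the ladder at every place where exactly one of the two horizontal edges is open, on either rail, and call the pieces \emph{cells}. By symmetry and the argument of Section \ref{sec:back}, the cells are i.i.d.\ up to an exchange of the rails. Formula \eqref{eq:block} holds for cells, with the same proof. The source is the vertex at which the cell is entered, and the ground is the corresponding vertex of the next cell.

By \eqref{eq:chain}, a cell with $L$ levels and a prescribed set of $J$ open rungs has probability $\frac{1-p}p\,b^Ja^{L-J}$ for each possible position of its exit relative to its entrance. There are two such positions if $J\ge1$, and one if $J=0$. These probabilities are summable, so $a+b<1$.

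Condition on $J\ge1$ and number the levels $0,\dots,L-1$. Let $x_-$ and $x_+$ be the levels of the first and last open rung. Let $\dd=(d_1,\dots,d_{J-1})$ list the gaps between successive open rungs, and put $|\dd|=\sum d_i=x_+-x_-$. Then $x_-$, $L-1-x_+$, $\dd$ and the position of the exit are independent. The first two are geometric and the last is uniform. The law of $\dd$ is proportional to $w(\dd)=\prod_iba^{d_i-1}$. We write $\widehat\Erm$ for the expectation over $\dd$.

Define
\[
B_d=1+t^d+\frac{1-t^d}{\sinh z},\qquad\phi_d(\zeta)=\frac1{B_d-t^d\zeta},\qquad\chi(\dd;z)=\phi_{d_1}\circ\dots\circ\phi_{d_{J-1}}(0).
\]
The singularity of $B_d$ at $z=0$ is removable, with value $2+2d$. The empty sequence has $\chi=0$. For $\varsigma\in\{0,1\}$, let
\[
\Gamma_\varsigma(z)=\widehat\Erm\big[e^{2\varsigma|\dd|z}\chi(\dd;z)\big].
\]

\begin{lemma}\label{Lem:reduction}
There are functions $h_0,\dots,h_3$, holomorphic near $0$, such that $h_1(0)+h_2(0)+h_3(0)>0$ and, for small $\lambda>0$,
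\[
\lambda F(\lambda)=h_0(\lambda)-h_1(\lambda)\Gamma_0(\lambda)-h_2(\lambda)\Gamma_0(-\lambda)-h_3(\lambda)\Gamma_1(-\lambda).
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to a linear combination of the functions $e^{j\lambda}$, $|j|\le 4L$, whose coefficients have total modulus at most $CL^2$. The expectation of such a term is holomorphic near $0$. In a cell without open rungs, $u_\lambda\equiv0$.

Consider a cell with open rungs. The sum $S(x)=u_\lambda(x,0)+u_\lambda(x,1)$ satisfies $S(x)-S(x+1)=e^{-\lambda(2x+1)}$ for $0\le x<L-1$, because the total current is one. On $[x_-,x_+]$, the difference $u_\lambda(x,0)-u_\lambda(x,1)$ is the potential of an auxiliary network. This network is a single rail, in which each open rung is replaced by an edge of conductance $2e^{2\lambda x}$ to the ground. Currents $\pm1$ are fed in at $x_-$ and $x_+$, with signs given by the rails of entrance and exit. Let $t^{x_\pm}g_\pm$ be the effective resistance from $x_\pm$ to the ground in this network.

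Average over the position of the exit. This cancels the effect of each of the two currents at the opposite end. Thus, on average, the potential at $x_-$ is higher by $t^{x_-}g_-$ on the entrance rail than on the other rail. The potential at $x_+$ is lower by $t^{x_+}g_+$ on the exit rail than on the other rail. Outside $[x_-,x_+]$ the current flows along a single rail. After averaging we therefore have
\[
S(x)\equiv t^{x_+}g_+\quad(0\le x<L),\qquad u_\lambda(\text{source})\equiv\tfrac12t^{x_-}\big(g_-+t^{|\dd|}g_+\big),
\]
and
\[
\sum_ve^{2\lambda\x(v)}u_\lambda(v)\equiv g_+\,\frac{t^{-(L-1-x_+)}-t^{x_-+1}t^{|\dd|}}{1-t}.
\]
Insert this into \eqref{eq:block} and use independence. The result is
\[
\lambda F(\lambda)=k_0+k_1\widehat\Erm\big[g_-+t^{|\dd|}g_+\big]+k_2\widehat\Erm[g_+]-k_3\widehat\Erm\big[t^{|\dd|}g_+\big],
\]
where the $k_i$ are holomorphic near $0$, $k_1(0)>0$ and $k_2(0)=k_3(0)$.

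For the empty sequence, $g_-=\frac12$. The series and parallel laws give
\[
g_-(d,\dd)=\frac{\varrho}{1+2\varrho},\qquad\varrho=\frac{1-t^d}{2\sinh\lambda}+t^dg_-(\dd).
\]
By induction, $g_-=\frac12(1-\chi(\dd;\lambda))$. Reflection shows that $g_+$ is obtained from $g_-$ by reversing $\dd$ and replacing $\lambda$ by $-\lambda$. The law of $\dd$ is invariant under reversal. So the lemma holds with $2h_1=k_1$, $2h_2=k_2$ and $2h_3=k_1-k_3$.
\end{proof}

\subsection{A region without poles.}

\begin{lemma}\label{Lem:disc}
For all large $K$ and all $d\ge1$, the map $\phi_d$ sends the closed unit disc into itself whenever $|z|\le\pi/(d+K)$ or $|\Re(1/z)|\ge K$.
\end{lemma}

\begin{proof}
It suffices to show that $|B_d|\ge1+|t^d|$. Since $B_d(-z)=t^{-d}B_d(z)$, we may assume that $\Re z\ge0$. Either condition forces $|z|\le\pi/K$. For $\Re\zeta\ge0$ we have $|1-e^{-2\zeta}|\ge c\min\{1,\operatorname{dist}(\zeta,\im\pi\Z)\}$. Hence there is $K_0$ such that, for small $z\neq0$,
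\[
\operatorname{dist}(dz,\im\pi\Z)\ge K_0|z|\quad\Longrightarrow\quad|1-t^d|\ge4|\sinh z|\quad\Longrightarrow\quad|B_d|\ge2 .
\]
Either condition of the lemma gives $|d-\im\pi j/z|\ge K$ for all integers $j\ne0$. This settles the case $d\ge K_0$. For the finitely many $d<K_0$, use that $B_d\to2+2d$ as $z\to0$.
\end{proof}

\subsection{Large orders.}
By Lemma \ref{Lem:disc} and Cauchy's estimate, $\Gamma_\varsigma$ is smooth on a real neighborhood of $0$ and may be differentiated under the expectation. Write $[z^k]f$ for the $k$th Taylor coefficient of $f$ at $0$, and put $\theta_k=(k-1)!/(\pi\alpha)^k$.

\begin{proposition}\label{Prop:large}
There is $A_0\in(0,\infty)$ such that, for both values of $\varsigma$,
\[
[z^k]\Gamma_\varsigma=-\big(A_0\cos(k\pi/2)+o(1)\big)\theta_k\qquad\text{as }k\to\infty.
\]
\end{proposition}

\begin{proof}
Let $f(z)=e^{2\varsigma|\dd|z}\chi(\dd;z)$. Write a nonempty sequence as $\dd=(\dd',n,\dd'')$, where $n$ is its first maximal gap, and put $m=|\dd'|+|\dd''|$.

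\smallskip\noindent\emph{Step 1: one long gap.}
The sequences with given $n$ and $m$ have total weight at most $C(m+1)(a+b)^ma^n$. By Lemma \ref{Lem:disc} and Cauchy's estimate,
\[
|[z^k]f|\le Ce^{2\pi m/K}\big((n+K)/\pi\big)^k .
\]
Take $K$ so large that $(a+b)e^{2\pi/K}<1$. Comparison with the gamma integral gives $\sum_na^n((n+K)/\pi)^k\le Ck\theta_k$. The terms with $|n-k/\alpha|>k^{2/3}$ add up to at most $Ce^{-ck^{1/3}}k\theta_k$. At the cost of an error $o(\theta_k)$, we may therefore assume that
\begin{equation}\label{eq:range}
|n-k/\alpha|\le k^{2/3},\qquad m\le(\log k)^2 .
\end{equation}
In this range $n$ is automatically the only maximal gap. All error terms below are uniform under \eqref{eq:range}.

\smallskip\noindent\emph{Step 2: its poles.}
The composition of the maps $\phi_d$ along $\dd'$ is a M\"obius map, which we write as
\[
\zeta\mapsto\psi_z+\frac{\kappa_z\zeta}{1-\vartheta_z\zeta}.
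\]
It is the identity if $\dd'$ is empty. Let $\upsilon_z=\chi(\dd'';z)$. For $|z|\le\pi/(m+K)$, the map sends the closed unit disc into itself. Hence $\psi_z,\kappa_z,\vartheta_z,\upsilon_z$ are holomorphic there and bounded by $1$. On the disc $|z|\le5/n$, they differ from their values at $0$ by $O((m+K)/n)$. These values are real, and $\kappa_0>0$ because $\phi_d'=t^d\phi_d^2$. Substituting $\zeta=\phi_n(\upsilon_z)$ gives
\begin{gather*}
\chi(\dd;z)=\psi_z+\frac{\kappa_z\sinh z}{\mathcal D(z)},\\
\mathcal D(z)=1+(1-\vartheta_z)\sinh z-e^{-2nz}\big(1-(1-\upsilon_z)\sinh z\big).
\end{gather*}
For $|z|\le5/n$ we have $\mathcal D(z)=1-e^{-2nz}+O(1/n)$. So $|\mathcal D|\ge c$ on the circle $|z|=4/n$. By Rouch\'e's theorem, $\mathcal D$ has exactly three zeros inside this circle. One is $0$ and is cancelled by $\sinh z$. The others are $z_\pm=(\pm\im\pi+o(1))/n$, and $\mathcal D'(z_\pm)=(2+o(1))n$. Taking logarithms in the equation $\mathcal D(z_\pm)=0$, we find
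\[
(n+\rho)z_\pm=\pm\im\pi+O\big((m+K)/n^2\big),\qquad\rho=1-\tfrac12(\vartheta_0+\upsilon_0)\in[0,2].
\]
Since $k/n\to\alpha$, this gives $z_\pm^{-k}=(\pm\im)^{-k}(n/\pi)^k(e^{\alpha\rho}+o(1))$.

\smallskip\noindent\emph{Step 3: residues.}
The factor $e^{2\varsigma|\dd|z}$ is bounded for $|z|\le4/n$, and it equals $1+o(1)$ at $z_\pm$. So $f$ is bounded on the circle $|z|=4/n$, and its residue at $z_\pm$ is $(\kappa_0+o(1))z_\pm/(2n)$. The residue theorem yields
\begin{align*}
[z^k]f&=-\sum_\pm\frac{\kappa_0+o(1)}{2n}\,z_\pm^{-k}+O\big((n/4)^k\big)\\
&=-\frac{n^{k-1}}{\pi^k}\Big(\kappa_0e^{\alpha\rho}\cos\frac{k\pi}2+o(1)\Big).
\end{align*}
The numbers $\kappa_0$ and $\rho$ depend only on $\dd'$ and $\dd''$. Multiply by the weight $w(\dd')\,ba^{n-1}w(\dd'')$ and sum over the range \eqref{eq:range}. In this range, $\sum_na^nn^{k-1}\pi^{-k}\sim\theta_k$. The claim follows with
\[
A_0=\frac{b}{a\sum_{\dd}w(\dd)}\sum_{\dd',\dd''}w(\dd')w(\dd'')\,\kappa_0e^{\alpha\rho}\in(0,\infty).\qedhere
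\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:zero}(a)]
We use the calculus of factorially divergent series; compare \cite{Be}. We have $\sum_{i=1}^{k-1}\theta_i\theta_{k-i}=O(\theta_k/k)$. So if two formal series have coefficients $f_k,g_k=O(\theta_k)$, their product has coefficients $f_0g_k+g_0f_k+O(\theta_k/k)$. If $f_0\ne0$, the same bound shows by induction that $1/f$ has coefficients $O(\theta_k)$. These coefficients then equal $-f_k/f_0^2+o(\theta_k)$.

Convergent series have coefficients $o(\theta_k)$, and $(-1)^k\cos(k\pi/2)=\cos(k\pi/2)$. Lemma \ref{Lem:reduction} and Proposition \ref{Prop:large} therefore give
\[
[\lambda^k]\big(\lambda F(\lambda)\big)=\big(A_1\cos(k\pi/2)+o(1)\big)\theta_k
\]
for some $A_1>0$. The constant term of $\lambda F(\lambda)$ is positive. By \eqref{eq:speed},
\[
[\lambda^k]\big(\vel(\lambda)/\lambda\big)=-\big(A_2\cos(k\pi/2)+o(1)\big)\theta_k
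\]
for some $A_2>0$. Now replace $k$ by $k-1$.
\end{proof}

\subsection{Borel summation.}
We use the theorem of Nevanlinna and Sokal \cite{So}. Suppose that $f$ is holomorphic in the disc $\Omega_K=\{\Re(1/z)>K\}$, and that
\begin{equation}\label{eq:NS}
\Big|f(z)-\sum_{k<n}f_kz^k\Big|\le C^{n+1}n!\,|z|^n\qquad\text{for all }n\ge0,\ z\in\Omega_K .
\end{equation}
Then $\sum_k f_ks^k/k!$ converges near $0$ and continues analytically to a function $\mathcal B$ on a neighborhood of $[0,\infty)$. Moreover, $f(z)=z^{-1}\int_0^\infty e^{-s/z}\mathcal B(s)\,\mathrm ds$ on $\Omega_K$.

\begin{proof}[Proof of Theorem \ref{Thm:zero}(b)]
The radius of convergence follows from part (a). Consider the functions $\chi(\dd;z)$, $\chi(\dd;-z)$ and $e^{-2|\dd|z}\chi(\dd;-z)$. By Lemma \ref{Lem:disc}, they are holomorphic and bounded by $e^{2\pi}$ on the union of $\Omega_K$ and the disc of radius $R=\pi/(|\dd|+K)$ around $0$.

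Their Taylor remainders of order $n$ are therefore at most $C(2|z|/R)^n$ on $\Omega_K$. For $|z|\le R/2$, this follows by summing the tail of the series. For $|z|>R/2$, bound the function and its first $n$ Taylor terms separately. Since $|\dd|$ has an exponential tail, $\Gamma_0(z)$, $\Gamma_0(-z)$ and $\Gamma_1(-z)$ satisfy \eqref{eq:NS}.

Because $\sum_{i=0}^ni!\,(n-i)!\le3\,n!$, property \eqref{eq:NS} is preserved by products and by reciprocals of functions bounded away from $0$. By Lemma \ref{Lem:reduction} and \eqref{eq:speed}, $\vel$ thus extends to a function satisfying \eqref{eq:NS}, for a larger $K$. Its coefficients are $\vel^{(k)}(0)/k!$ by Theorem \ref{Thm:analytic}(b).
\end{proof}

\appendix
\section{Auxiliary results}

The following is a form of the classical two-constants theorem.

\begin{lemma}\label{Lem:two}
Let $f$ be holomorphic on the disc $|z-z_0|<\varepsilon$, where $z_0$ is real, with values in a finite-dimensional normed space. Suppose that $\|f\|\le M$ on the disc, and that $\|f\|\le m$ on its real diameter, where $0<m\le M$. Then
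\[
\|f(z)\|\le m\Big(\frac Mm\Big)^{2|z-z_0|/\varepsilon},\qquad\|f^{(j)}(z_0)\|\le e^2j!\,m\Big(\frac{2+\log(M/m)}\varepsilon\Big)^j .
\]
\end{lemma}

\begin{proof}
We may take $z_0=0$ and $\varepsilon=1$. The function $\log\|f\|$ is subharmonic. In the upper half-disc, the harmonic measure of the semicircle is
\[
\frac2\pi\arg\frac{1+z}{1-z}\le\frac4\pi\arctan|z|\le2|z|,
\]
and the lower half-disc is symmetric. The maximum principle gives the first bound. The second follows from Cauchy's estimate on the circle of radius $1/(2+\log(M/m))$.
\end{proof}

\end{document}
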